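\documentclass{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CL}{\mathcal{C}}
\newcommand{\mv}{\rightsquigarrow}
\newcommand{\nf}[1]{#1^{\downarrow}}
\newcommand{\cf}[1]{\langle #1\rangle}
\newcommand{\st}{\mathit{start}}
\newcommand{\halt}{\mathit{halt}}

\title{A finite confluent system \\ for extensional combinatory logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Combinatory strong reduction is confluent, but it cannot be given by
finitely many rewrite rules. I show that its equality is generated by a
finite confluent rewriting system on $S,K,I$, in which leftmost
reduction terminates exactly on the terms that have a strong normal
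form. I also show that no such system is left-linear, and that one more
constant is enough to get a left-linear system containing strong
reduction.
\end{abstract}

\section{Introduction}

Strong reduction is the counterpart of $\beta\eta$-reduction in
Combinatory Logic. Curry and Feys \cite{curry} deduced its confluence
from that of the $\lambda$-calculus. David \cite{david} and Minari
\cite{minari} proved it inside Combinatory Logic. However, the
definition of this reduction uses an inference rule that reduces below
an abstraction, and so does the auxiliary system of \cite{david}.
Hindley \cite{hindley} showed that strong reduction needs infinitely
many axiom schemes. The equality that it generates, on the other hand,
has a finite axiomatization due to Curry. One may thus ask whether this
equality has a Church--Rosser theorem, with normal forms, for a finite
set of first order rules. I know of no earlier answer. I show that it
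has, without any new symbol, and that exactly one new constant is needed
if the rules are to be left-linear.

Section \ref{s2} states the three theorems and explains the method.
Section \ref{s3} builds a confluent system from a suitable set of
irreducible terms. Section \ref{s4} constructs two such sets, and
section \ref{s5} deduces the two existence theorems. Section \ref{s6}
proves the negative result on left-linear systems. Section \ref{s7}
says what these systems do not achieve.

\section{The idea of the proof}\label{s2}

\subsection{Combinatory Logic}

\begin{definition}
The set $\CL$ of combinators is generated by application from the
variables and the constants $S,K,I$. Variables and constants are
\emph{atoms}, and the other terms are \emph{compound}.
\begin{itemize}
\item If $t=h\,t_1\dots t_n$ where $h$ is an atom, then $h$ is the
\emph{head} of $t$, the $t_i$ are its \emph{arguments}, and the terms
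$h\,t_1\dots t_i$ for $0\le i\le n$ are its \emph{prefixes}.
\item A term is \emph{linear} if no variable occurs twice in it.
\item A term $t$ \emph{generalizes} $u$, and $u$ is an \emph{instance}
of $t$, if $u=\sigma(t)$ for some substitution $\sigma$.
\end{itemize}
\end{definition}

\begin{definition}
\begin{itemize}
\item The term $[x]u$ is given by the first applicable clause among:
$[x]u=K\,u$ if $x\notin u$; $[x]x=I$; $[x](u\,x)=u$ if $x\notin u$;
$[x](u\,v)=S\,([x]u)\,([x]v)$.
\item The \emph{weak rules} rewrite $I\,x$ to $x$, $K\,x\,y$ to $x$, and
$S\,x\,y\,z$ to $x\,z\,(y\,z)$. \emph{Strong reduction} $\succ$ is the
least relation that contains their instances, is closed by contexts, and
satisfies $[x]u\succ[x]v$ whenever $u\succ v$. It generates an
equivalence, denoted by $\equiv$.
\item The \emph{normal forms} are generated as follows: if
$u,u_1,\dots,u_n$ are normal ($n\ge0$), so are $x\,u_1\dots u_n$ and
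$[x]u$. A term $t$ is \emph{normalizable} if it is equivalent to a
normal form, which is then denoted by $\nf t$.
\end{itemize}
\end{definition}

The word ``normal'' will always have this meaning. The following results
are known.

\begin{proposition}\label{known}
\begin{enumerate}
\item $([x]u)\,x$ reduces to $u$ by the weak rules. Two combinators are
equivalent iff their usual $\lambda$-translations are
$\beta\eta$-convertible. A combinator is equivalent to at most one
normal form, obtained from the $\beta\eta$-normal form of its
translation by replacing each $\lambda x$ with $[x]$ \cite{curry,hs}.
\item A term $t$ is normal iff $t\succ u$ implies $u=t$
\cite{curry,lercher}.
\item The weak rules and finitely many equations between closed
combinators, called Curry's axioms, generate $\equiv$ \cite{curry,hs}.
\item The reduction $\succ$ is confluent \cite{curry,david,minari}.
\item (Kleene) If $n\mapsto G_n$ is a partial computable map from
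integers to closed combinators, some closed $F$ satisfies
$F\,\overline n\equiv G_n$ on its domain, where $\overline n$ is the
Church numeral \cite[Ch.~8]{bar}.
\end{enumerate}
\end{proposition}

I use three consequences of point 1 without mention. Every variable of
$\nf t$ occurs in $t$. Two equivalent terms with variable heads have the
same head and pairwise equivalent arguments. Being normal, and being
normalizable, do not depend on which variable is written at each
occurrence of a variable.

\begin{definition}
A \emph{system} is a set of rules $l\to r$, where $l$ is not a variable
and contains the variables of $r$. Rules apply to all instances and in
all contexts. The system is \emph{left-linear} if each $l$ is linear. A
term is \emph{irreducible} if no rule applies in it. A reduction is
\emph{leftmost} if each step contracts, by any rule, the first redex in
the preorder listing of the subterms.
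\end{definition}

The results are the following.

\begin{theorem}\label{main}
There is a finite system $\to$ on $\CL$ with these properties.
\begin{enumerate}
\item The equivalence generated by $\to$ is $\equiv$.
\item The reduction $\to$ is confluent on all terms, closed or not.
\item A term reduces to an irreducible term iff it is normalizable. In
that case all its leftmost reductions are finite.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{neg}
There is no finite left-linear system on $\CL$ such that each
normalizable combinator is equivalent to exactly one irreducible
combinator. In particular, no system as in theorem \ref{main} is
left-linear.
\end{theorem}

Let $\CL_X$ be the set of terms built with one more constant $X$. Given
a closed $R\in\CL$, I extend $\equiv$ and $\nf t$ to $\CL_X$ by reading
$X$ as $R$.

\begin{theorem}\label{ext}
For a suitable $R$, there is a finite left-linear system on $\CL_X$ with
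the three properties of theorem \ref{main} and such that, for
$t,u\in\CL$, $t\succ u$ implies $t\to^*u$.
\end{theorem}

\subsection{The method}

Confluence alone would be cheap, since one can make almost every step
reversible. The difficulty is to have irreducible terms. There must be
exactly one in each normalizable class, and they must be recognized by
finitely many forbidden patterns. Once such a set is available, the rules
can simulate a program that searches for the irreducible term. Running a
computation by finitely many rules is in the spirit of Bergstra and
Tucker \cite{bt}, but here there is no hidden function, and each rule
must be a valid equation on open terms.

Most irreducible terms will consist of a fixed decoder applied to a word
that describes a normal form. The obstacle is that every generalization
of an irreducible term is irreducible. So all the terms obtained by
replacing parts of the word or of the decoder with variables are
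irreducible too, and they must be pairwise inequivalent. For the word
this is easy, because the decoder stops at the first damaged letter. If
the decoder is the constant $X$, this is essentially all that is needed.

If the decoder is a combinator, it may itself be damaged. I then make it
copy its own text and run a test that uses every symbol of that text. A
damaged text stops during the test, and the copy shows where the damage
was. Copying duplicates variables, and this is why some rules are not
left-linear.

\section{An auxiliary reduction and the rules}\label{s3}

In this section the terms are those of $\CL$, or those of $\CL_X$.

\subsection{Some definitions}

\begin{definition}\label{section}
A set $N$ of terms is a \emph{cross-section} if the following holds.
\begin{itemize}
\item[(C1)] Its members are normalizable, and each normal form is
equivalent to exactly one member.
\item[(C2)] It is closed by subterms and by generalization.
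\item[(C3)] There is a finite set $L$, disjoint from $N$, such that each
term outside $N$ has a prefix that is an instance of a term of $L$.
\item[(C4)] It contains every $x\,a_1\dots a_n$ in which each $a_i$ is
$K$ or a variable.
\end{itemize}
It is \emph{linear} if the terms of $L$ can be chosen linear.
\end{definition}

Fix a cross-section $N$ and its set $L$. By (C2) and (C3), a term is in
$N$ iff none of its subterms is an instance of a term of $L$.

\begin{lemma}\label{essential}
If $t\equiv u$ and $u\in N$, every variable of $u$ occurs in $t$.
\end{lemma}
\begin{proof}
Otherwise, replacing this variable by a fresh one gives a second member
equivalent to $t$.
\end{proof}

Let $B=S\,(K\,S)\,K$, so that $B\,x\,y\,z\equiv x\,(y\,z)$, and let $C$
be a closed combinator such that $C\,x\,y\,z\equiv x\,z\,y$.

\begin{definition}
The \emph{moves} are the following pairs.
\begin{enumerate}
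\item The weak rules.
\item In both directions: Curry's axioms, $X=R$ if $X$ is present, and
the equations below, where $c$ ranges over the constants.
\[
\begin{array}{c}
I\,x=x\qquad B\,x\,y\,z=x\,(y\,z)\qquad C\,x\,y\,z=x\,z\,y\\[2pt]
K\,x\,c=x\qquad K\,x\,(y\,z)=K\,(K\,x\,y)\,z\\[2pt]
S\,x\,y\,c=x\,c\,(y\,c)\qquad
S\,x\,y\,(z\,z')=S\,(B\,S\,(B\,x))\,(B\,y)\,z\,z'
\end{array}
\]
\item Only if $N$ is not linear: from $x\,z\,(y\,z)$ to $S\,x\,y\,z$.
\end{enumerate}
I write $t\mv u$ if $u$ is obtained from $t$ by a sequence of instances
of moves, applied in any contexts.
\end{definition}

All moves are valid for $\equiv$, and none introduces a variable. Those
of points 1 and 2 are left-linear.

\subsection{Some properties of moves}

\begin{lemma}\label{reach}
Assume that $t\equiv u$ and that every variable of $u$ occurs in $t$. If
$t$ is linear, or if move 3 is allowed, then $t\mv u$.
\end{lemma}
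\begin{proof}
Write $\sim$ for the equivalence generated by point 2. It is contained
in $\mv$. For closed $v$ and any $p,q$, we have $K\,p\,v\sim p$ and
$S\,p\,q\,v\sim p\,v\,(q\,v)$, by induction on $v$. Indeed, for
$v=v_1v_2$, we have $K\,p\,v\sim K\,(K\,p\,v_1)\,v_2\sim p$ and
\begin{align*}
S\,p\,q\,v&\sim S\,(B\,S\,(B\,p))\,(B\,q)\,v_1\,v_2
 \sim S\,(B\,p\,v_1)\,(B\,q\,v_1)\,v_2\\
&\sim B\,p\,v_1\,v_2\,(B\,q\,v_1\,v_2)\sim p\,v\,(q\,v).
\end{align*}
A conversion between closed terms by the weak rules and Curry's axioms
can be made closed by substituting $I$ for its variables. Thus $\equiv$
and $\sim$ agree on closed terms.

If $y$ occurs in $t$, then $t\mv t'\,y$, where $t'$ does not contain $y$
and has the same number of occurrences of each other variable as $t$.
This is Sch\"onfinkel's abstraction. It goes by induction on $t$, using
$y\mv I\,y$, $p\,(q\,y)\mv B\,p\,q\,y$, $p\,y\,q\mv C\,p\,q\,y$ and,
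only when $y$ is repeated, move 3. Hence $t\mv v\,y_1\dots y_k$ with $v$
closed and the $y_i$ distinct. By extensionality, $v$ is equivalent to
the closed term $v'=[y_1]\dots[y_k]u$. So
$t\mv v'\,y_1\dots y_k\mv u$.
\end{proof}

\begin{lemma}\label{moves}
\begin{enumerate}
\item If $t,u\in\CL$ and $t\succ u$, then $t\mv u$.
\item If $t\equiv u$, then $t\mv v$ and $u\mv v$ for some $v$.
\item If $t\equiv u$ and $u\in N$, then $t\mv u$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $t=\theta(\hat t)$, where $\hat t$ is linear and $\theta$ sends
variables to variables.
\begin{enumerate}
\item By induction on the derivation of $t\succ u$, we have
$\hat t\succ\hat u$ for some $\hat u$ with $\theta(\hat u)=u$. This is
because the weak rules are left-linear, and because $[x]$ keeps each
occurrence of a variable other than $x$ without looking at its name. By
Lemma \ref{reach}, $\hat t\mv\hat u$. Now apply $\theta$.
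\item Replace $X$ by $R$, and use point 1 and the confluence of $\succ$.
\item If $N$ is not linear, use Lemmas \ref{essential} and \ref{reach}.
If it is, let $u'\in N$ be equivalent to $\hat t$. The same lemmas give
$\hat t\mv u'$, so $t\mv\theta(u')$. Since $L$ is linear,
$\theta(u')\in N$, and thus $\theta(u')=u$.\qedhere
\end{enumerate}
\end{proof}

The \emph{root moves} are the pair $(x,x)$, the pair $(f\,l,f\,r)$ for
each move $(l,r)$, with $f$ a fresh variable, and both directions of
\[
x=I\,x\qquad x\,(y\,z)=B\,x\,y\,z\qquad x\,(y\,z)=C\,(B\,x)\,z\,y.
\]
Their instances are applied to whole terms only.

\begin{lemma}\label{root}
If $t\mv u$, a sequence of root moves leads from $t$ to $u$.
\end{lemma}
\begin{proof}
For a single move, root moves lead from $f\,t$ to $f\,u$ for every term
$f$, by induction on the depth of the move. Indeed, the last two
equations bring either immediate subterm of $t$ to the last position,
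and put it back afterwards. Take $f=I$.
\end{proof}

\subsection{A program}

A \emph{program} has finitely many states, among them $q_0$ and $\halt$,
and registers $\vec g,t$ that contain terms. Each state other than
$\halt$ has a finite list of clauses
$(\vec l,l)\Rightarrow(p,\vec r,r)$. A step uses the first clause whose
left side matches the registers. It replaces their contents by the
corresponding instance of $(\vec r,r)$ and goes to state $p$. The last
clause of each list matches everything.

Every term can be read as a counter, whose value is the largest $n$ such
that the term is $K\,(K\dots(K\,u))$ with $n$ displayed $K$'s. Copying a
register and the usual instructions on counters are given by left-linear
clauses.

Number the root moves from $0$ to $e-1$, with number $1$ for $(x,x)$. I
use two subroutines, a counter $n$, and scratch registers.
\begin{itemize}
\item $\mathit{Test}(v)$ works on a copy of $v$. If the copy is an
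instance of a term of $L$, it answers no. Otherwise, if the copy is
$u_1u_2$, it replaces it by $u_1$ and repeats. Otherwise it answers yes.
Thus it decides whether $v\in N$.
\item $\mathit{Run}(v)$ computes the digits of $n$ in base $e$, from the
lowest, by repeated division of a copy of $n$. For each digit it applies
to $v$ the root move with this number, if that move applies.
\end{itemize}
Both terminate from each of their states, whatever the registers
contain. The program is the following, where $q_0$ is the beginning of
line 1.
\begin{enumerate}
\item If $\mathit{Test}(t)$, go to $\halt$.
\item Repeat $n:=n+1$; $s:=t$; $\mathit{Run}(s)$ until
$\mathit{Test}(s)$.
\item $\mathit{Run}(t)$; go to line 1.
\end{enumerate}
The register $t$ is changed only by root moves. If $N$ is linear, all
clauses are left-linear.

\begin{lemma}\label{program}
Assume that $t$ is normalizable. The program halts from every state,
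whatever the other registers contain. The final content of $t$ is either
its initial content or a member of $N$. From $q_0$ it is a member of
$N$.
\end{lemma}
\begin{proof}
By Lemmas \ref{moves} and \ref{root}, some sequence of root moves leads
from $t$ into $N$. Since any number of trivial moves may be appended,
infinitely many values of $n$ describe such a sequence. So line 2
terminates, wherever it is entered. A run from $q_0$ thus halts with
$t\in N$, after at most one execution of line 3. Any other run either
reaches $q_0$ or halts without changing $t$.
\end{proof}

\subsection{The rules}

Give each state $q$ a copy $q'$. States and copies are called
\emph{tags}, and are identified with distinct closed combinators. Let
$m$ exceed the length of every list of clauses, and let $d$ be the
largest number of arguments of a term of $L$. Let $Q$ be a closed
combinator such that $Q\,\tau\,\vec g\,t\,k_1\dots k_{d+m}\equiv t$ for
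variables $\tau,\vec g,t,k_i$. For $0\le j\le m$ put
\[
\cf{\tau,\vec g,t}_j=Q\,\tau\,\vec g\,t\,\underbrace{K\dots K}_{d+j},
\qquad \st(t)=\cf{q_0,I,\dots,I,t}_m .
\]

\begin{definition}\label{rules}
The system $\to$ has the following rules, where $\vec g,t,y$ are
variables.
\begin{itemize}
\item[(R1)] $l\to\st(l)$ for $l\in L$.
\item[(R2)] $\cf{\tau,\vec g,t}_m\,y\to\st(t\,y)$ for each tag $\tau$.
\item[(R3)] $\cf{q,\vec l,l}_{m-i}\to\cf{p',\vec r,r}_{m-i}$ if the
$i$-th clause of $q$ is $(\vec l,l)\Rightarrow(p,\vec r,r)$.
\item[(R4)] $\cf{q',\vec g,t}_m\to\cf{q,\vec g,t}_m$ for each state $q$,
and $\cf{\halt,\vec g,t}_m\to t$.
\item[(R5)] $\cf{q_0,\vec g,l}_0\to\cf{q_0',\vec g,r}_0$ for each root
move $(l,r)$, and $\cf{q_0,\vec g,t}_0\to\cf{\halt',\vec g,t}_0$.
\end{itemize}
\end{definition}

This system is finite, and it is left-linear if $N$ is linear. Its rules
are valid for $\equiv$, because the class of $\cf{\tau,\vec g,t}_j$
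depends only on $j$ and on the class of $t$.

\begin{lemma}\label{simul}
The irreducible terms are the members of $N$. If $t\notin N$ and
$t\mv u$, then $t\to^*u$.
\end{lemma}
\begin{proof}
By Lemma \ref{essential}, $\cf{\tau,\vec g,t}_0\notin N$ when $\vec g,t$
are variables. So by (C2) no left side is in $N$, and members of $N$ are
irreducible. If $t\notin N$, rule (R1) applies to a prefix of $t$, and
repeated use of (R2) then gives $\st(t)$. Rules (R5) and (R4) perform
any sequence of root moves on the last register and then return its
content. Conclude by Lemma \ref{root}.
\end{proof}

\begin{proposition}\label{system}
The system $\to$ has the three properties of theorem \ref{main}.
\end{proposition}
\begin{proof}
Let $t\equiv u$. If both terms are in $N$, they are equal. If exactly
one is, the other reduces to it, by Lemmas \ref{moves} and \ref{simul}.
If neither is, the same lemmas give a common reduct. Since the rules are
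valid, this proves properties 1 and 2 and, with (C1), the first part of
3.

Now let $v\notin N$ be normalizable. I show, by induction on the size of
$v$, that its leftmost reductions are finite. A reducible term has a
prefix that is a redex, so its leftmost redex is the longest such
prefix. Call \emph{configuration} an instance of
$\cf{\tau,\vec g,t}_m$ for a tag $\tau$.

Two remarks are needed. First, $\cf{\tau,\vec g,t}_j$ has a constant
head, and its number of arguments determines $j$. Second, it is never an
instance of a term of $L$. Such a term has at most $d$ arguments, so it
would be a variable applied to $K$'s and variables, which contradicts
(C4).

\medskip\noindent(a) \emph{$v$ is a configuration.} If its tag is a copy
or $\halt$, the leftmost step uses (R4). Otherwise, by the two remarks,
it uses the rule (R3) of the first matching clause, which lies above the
redexes of (R5). So leftmost reduction runs the program. By Lemma
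\ref{program}, it reaches either a member of $N$ or a proper subterm of
$v$ equivalent to $v$, to which the induction hypothesis applies.

\medskip\noindent(b) \emph{The first step uses (R1) or (R2).} It gives
$\st(s)\,v_1\dots v_k$. If $k>0$, the next leftmost redex contains
$v_1$, because of (R2). It has too many arguments for (R3)--(R5), so the
next term has the same form with a smaller $k$. We thus reach some
$\st(s')$. The program then runs from $q_0$ and returns a member of $N$.

\medskip\noindent(c) \emph{Neither case holds.} Then no prefix of $v$ is
a configuration, since otherwise (a) or (b) would hold. The first step
uses (R3) or (R5), and turns the tag into a copy. The result is
reducible and still has no configuration as a prefix. Only (R1) can
apply to its prefixes, and we continue as in (b).
\end{proof}

\section{Two cross-sections}\label{s4}

Fix a list $\vec U$ of six closed normal forms, and let $p$ be its
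G\"odel number. Everything below is effective in $p$. The list will be
chosen in section \ref{choice}.

\subsection{Words}

\begin{definition}
\begin{itemize}
\item A \emph{letter} is $S$, $K$, $I$ or a variable. A word $\vec a$ is
\emph{admissible} if no letter follows $I$ and no constant follows $S$.
\item A \emph{code} is a concatenation of blocks $K$ and $S\,y$, with
$y$ a variable. Its \emph{shape} is obtained by deleting the variables.
\item Let $\rho\ge1$. An admissible word is \emph{$\rho$-admissible} if,
whenever it begins with $K^b\,S\,y_1\dots S\,y_b$ for some
$2\le b\le\rho$, the variables $y_1,\dots,y_b$ are distinct.
\item The \emph{skeleton} of a normal form is obtained by renaming its
occurrences of variables $v_1,v_2,\dots$ from left to right.
\end{itemize}
\end{definition}

An admissible word has exactly one of the forms $w$, $w\,S$,
$w\,z\,\vec a$ and $w\,I$, where $w$ is a code and $z$ is a variable.
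Words of the last form are called \emph{complete}.

For a shape $s$, let $n_s$ be the normal form of the Church numeral of
an integer at least $3$ that codes the pair $(p,s)$. Since
$\nf{\overline 1}=I$ and $\nf{\overline{n+1}}=S\,B\,\nf{\overline n}$
for $n\ge1$, we have $n_s=S\,B\,u$, where $u$ is compound with head $S$.
If $s$ contains $k$ times $S$, put
\[
\Pi_s=[y_1]\dots[y_k][x](x\,\vec U\,n_s\,y_1\dots y_k).
\]
Let $R=\Pi_\varepsilon$, where $\varepsilon$ is the empty shape. Note
that $R=S\,u\,(K\,n_\varepsilon)$ for some $u$. The tuples and
permutators used here are the usual ones from B\"ohm's theorem
\cite[Ch.~10]{bar}.

Let $w$ be a code with shape $s$ and list of variables $\vec y$. The
\emph{values} of the incomplete words $w$, $w\,S$ and $w\,z\,\vec a$
are, respectively,
\[
[x](x\,\vec U\,n_s\,\vec y),\qquad
[y][x](x\,\vec U\,n_{sS}\,\vec y\,y),\qquad
z\,\vec U\,n_s\,\vec y\,\vec a .
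\]

\begin{lemma}\label{values}
Values are normal and contain $B$. A value determines its word, and its
skeleton determines the word up to the names of the variables. Assume
moreover that, for every shape $s$,
\begin{equation}\label{eqU}
K\,\vec U\,n_s\equiv\Pi_{sK},\qquad S\,\vec U\,n_s\equiv\Pi_{sS}.
\end{equation}
Then $R\,\vec a$ is equivalent to the value of $\vec a$ if $\vec a$ is
incomplete, and $R\,w\,I\equiv I\,\vec U\,n_s\,\vec y$.
\end{lemma}
\begin{proof}
The three kinds of values correspond to $\beta\eta$-normal forms with
one, two and no initial abstractions. In each of them the numeral is the
last compound argument of the head variable. It gives the shape, and
thus the length of $\vec y$. Under (\ref{eqU}), induction on $w$ gives
$R\,w\equiv\Pi_s\,\vec y$, and the rest follows.
\end{proof}

\subsection{A combinator that tests itself}

Let $M$ be a closed term, built from $S$ and $K$ only, such that
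$M\,x\,y\,z\equiv z\,R\,R\,R$. Fix a variable $x$ and define
\[
\omega(V)=x\,V\,(x\,x),\qquad K^\circ=\omega(x),\qquad
S^\circ=\omega(\omega(\omega(S))),\qquad
(P\,P')^\circ=\omega(P^\circ\,P'^\circ),
\]
\[
T=M^\circ\,S,\qquad Z=[x]T,\qquad \Xi=S\,S\,S\,Z\,I\,K\,K .
\]
In $T$, the constant $S$ is never applied to anything, every application
contains $x$, and the only application with argument $x$ is $x\,x$. Thus
$[x](V_1V_2)=S\,([x]V_1)\,([x]V_2)$ for every application in $T$. So $Z$
is a tree of nodes $S\,u\,v$ with leaves $I$ and $K\,S$.

\begin{lemma}\label{syntax}
\begin{enumerate}
\item A subterm of $\Xi$ is a prefix of $\Xi$ or a subterm of $Z$.
Subterms of $Z$ have at most two arguments, and the only one of the form
$S\,u\,I$ is $S\,I\,I$.
\item No subterm of $\Xi$ is $B$ or an instance of $x\,z\,(y\,z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Everything except the last claim is clear from the description of $Z$.
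Among the prefixes of $\Xi$, only $S\,S\,S\,Z$ ends with a compound
argument, and $Z$ does not end with the argument $S$. An instance of
$x\,z\,(y\,z)$ in $Z$ would come from a subterm $V_1\,(V_2\,V_1)$ of
$T$. The applications of $T$ with a compound argument have three forms.
In $x\,V$, the last argument of $V$ is compound. In $(x\,V)\,(x\,x)$, we
have $x\,V\ne x$. In $P^\circ P'^\circ$, the last argument of
$P'^\circ$ is $x\,x$, which differs from $P^\circ$. So there is no such
subterm.
\end{proof}

Say that $u$ is \emph{strict} if $u=[x]n$, where $n$ is normal, contains
$x$ and has a variable head. The term $I$ is strict, and so is every
normal form with a variable head.

\begin{lemma}\label{strict}
\begin{enumerate}
\item If $u$ is strict and $v$ is normal, then $S\,u\,v$ is strict and
$S\,u$ is normal.
\item If $V\ne S$ is a subterm of $T$, all generalizations of $[x]V$ are
strict.
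\item A generalization of a subterm of $\Xi$ is normal, unless it has
head $S$ and at least three arguments.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $u=[x]n$ as above and $v=[x]n'$ with $n'$ normal. Then
$S\,u\,v=[x](n\,n')$ and $S\,u=[y](S\,u\,y)$. This is point 1. Point 2
follows by induction on $V$, since the generalizations of $K\,S$ are
normal. For point 3 it remains to look at $S\,S\,b=[x](S\,x\,(b\,x))$,
where $b$ is $S$ or a variable, and at $S\,S=[y](S\,S\,y)$. These are
normal by point 1.
\end{proof}

Say that a term is \emph{inert} if it has a normal form with a variable
head. An inert term applied to a normalizable one is inert.

\begin{lemma}\label{test}
\begin{enumerate}
\item $Z\,I\equiv S$, $Z\,K\equiv M\,S$ and $\Xi\equiv R$.
\item If $Z'$ generalizes $Z$, $b$ generalizes $I$, and
$Z'\,b\ne Z\,I$, then $Z'\,b$ is inert.
\end{enumerate}
\end{lemma}
\begin{proof}
If $b$ is a variable, point 2 holds because $Z'$ is strict. So let
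$b=I$. If $V_1V_2$ is a subterm of $T$ and $g$ generalizes
$[x](V_1V_2)$, there are two possibilities.
\begin{itemize}
\item $g$ has a variable head, and then $g\,I$ is inert.
\item $g=S\,g_1\,g_2$, where $g_i$ generalizes $[x]V_i$, and then
$g\,I\equiv g_1\,I\,(g_2\,I)$.
\end{itemize}
Call $V$ \emph{good} if $([x]V)\,I\equiv I$ and $g\,I$ is inert for
every generalization $g\ne[x]V$ of $[x]V$. The variable $x$ is good. By
the alternative above, an application of two good terms is good.

Next let $j\le3$ and let $g$ generalize $[x]\omega^j(S)$. I claim that
$g\,I$ is either inert or equivalent to $S\,u_1\dots u_j$, with each
$u_i$ inert or equal to $I$. Moreover, the second case with all $u_i=I$
arises exactly when $g=[x]\omega^j(S)$. This follows by induction on $j$
from the same alternative, because $S\,u_1\dots u_j$ is normalizable for
$j\le2$ by Lemma \ref{strict}. For $j=3$, the term
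$u_1\,u_3\,(u_2\,u_3)$ is equivalent to $I$ if all $u_i=I$, and is inert
otherwise. So $S^\circ$ is good, and therefore $M^\circ$ is good. One
more use of the alternative, for $T=M^\circ S$, gives point 2 and
$Z\,I\equiv S$.

When $K$ is substituted for $x$, the terms $\omega(V)$ and $V$ become
equivalent. Hence $Z\,K\equiv M\,S$. Finally,
\[
\Xi\equiv Z\,I\,(S\,Z\,I)\,K\,K\equiv S\,Z\,I\,K\,(K\,K)
\equiv M\,S\,K\,(K\,K)\equiv K\,K\,R\,R\,R\equiv R.\qedhere
\]
\end{proof}

\subsection{The two sets}

The generalizations $g\ne\Xi$ of the subterms of $\Xi$ are finite in
number, up to renaming. The table in the proof of Lemma \ref{ordinary}
shows that they are normalizable. Let $\rho\ge1$ bound the number of
occurrences of variables in their normal forms.

\begin{definition}
The set $N\subset\CL$ consists of
\begin{itemize}
\item the generalizations of the subterms of $\Xi$,
\item the terms $h\,\vec a$, where $h\ne\Xi$ generalizes $\Xi$ and
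$\vec a$ is admissible,
\item the terms $\Xi\,\vec a$, where $\vec a$ is $\rho$-admissible.
\end{itemize}
The set $N_X\subset\CL_X$ consists of $S$, $K$, $I$ and the terms
$h\,\vec a$, where $h$ is $X$ or a variable and $\vec a$ is admissible.
When dealing with $N_X$, I take $\rho=1$.

A member of $N$ (resp.\ $N_X$) is \emph{ordinary} if $\Xi$ (resp.\ $X$)
is not one of its prefixes.
\end{definition}

\begin{lemma}\label{local}
Both sets satisfy (C2), (C3) and (C4). For $N_X$, the terms of $L$ can
be chosen linear.
\end{lemma}
\begin{proof}
Admissible words are closed by factors and by generalization, and
$\rho$-admissible words are closed by initial segments and by
generalization. This gives (C2), and (C4) is clear. For $N_X$, take for
$L$ the terms
\[
x\,(y\,z),\quad x\,X,\quad S\,x,\quad K\,x,\quad I\,x,\quad x\,I\,y,
\quad x\,S\,S,\quad x\,S\,K,\quad x\,S\,I .
\]
For $N$, let $t_1t_2$ be the shortest prefix outside $N$ of a given term
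outside $N$. It is compound, since all atoms are in $N$. It is enough to
find a generalization of $t_1t_2$, of bounded size, outside $N$. Note
that an argument of a member has at most as many leaves as $Z$.
\begin{itemize}
\item If $t_2$ has more leaves than $Z$, take $x\,t_2'$, where $x$ is
fresh and $t_2'$ generalizes $t_2$ and has exactly one leaf more than
$Z$.
\item Otherwise, if $t_1$ has at most $6+3\rho$ arguments, take
$t_1t_2$.
\item Otherwise $t_1=h\,\vec a$, where $h$ generalizes $\Xi$ and
$\vec a$ has more than $3\rho$ letters. The condition on distinct
variables concerns only the first $3\rho$ letters. So $t_2$ is not a
letter, or cannot follow the last letter $a$ of $\vec a$. Take
$x\,x_1\dots x_6\,a\,t_2$, with $x$ and the $x_i$ fresh. It is outside
$N$, because a generalization of $\Xi$ has at most six arguments.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{ordinary}
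The following holds for $N$ and for $N_X$.
\begin{enumerate}
\item The ordinary members are normalizable and pairwise inequivalent.
\item Their normal forms never have the skeleton of a value, and are
never of the form $K\,(K\,u)$.
\item Whether a normal form is that of an ordinary member depends only
on its skeleton and on the equalities between its first $\rho$
occurrences of variables.
\end{enumerate}
\end{lemma}
\begin{proof}
The ordinary members of $N_X$ are normal and all their arguments are
atoms, so the lemma is clear for $N_X$. By Lemma \ref{strict}, an
ordinary member $t$ of $N$ is normal unless it is
\[
S\,b_1\,b_2\,Z'\,b_3\,b_4\,b_5\,\vec a
\]
or a prefix of such a term containing $Z'$. Here $b_1,b_2$ generalize
$S$, $Z'$ generalizes $Z$, $b_3$ generalizes $I$, and $b_4,b_5$
generalize $K$. Put $c=b_2\,Z'\,b_3$, which is strict. If $b_1=S$ and
$b_3$ is present, then $t\equiv Z'\,b_3\,c\cdots$, where the dots stand
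for the remaining letters of $t$. Lemmas \ref{strict} and \ref{test}
give the following table, in which the first applicable line is used.
\[
\begin{array}{lll}
 & \text{condition} & \nf t\\ \hline
\text{(i)} & b_1\text{ is a variable} & b_1\,Z'\,(b_2\,Z')\cdots\\
\text{(ii)} & t\text{ ends with }Z' & S\,Z'\,(b_2\,Z')\\
\text{(iii)} & Z'\,b_3\ne Z\,I & \nf{(Z'\,b_3)}\,c\cdots\\
\text{(iv)} & t\text{ ends with }b_3\text{ or }b_4
  & S\,c\ \text{ or }\ S\,c\,b_4\\
\text{(v)} & b_2\text{ is a variable}
  & b_2\,Z\,I\,b_5\,(b_4\,b_5)\cdots\\
\text{(vi)} & b_5\text{ is a variable}
  & T[x:=b_5]\,b_5\,(b_4\,b_5)\cdots\\
\text{(vii)} & b_4\text{ is a variable} & b_4\,K\,R\,R\,R\cdots
\end{array}
\]
If no line applies, $\Xi$ is a prefix of $t$. Call \emph{core} of $\nf t$
its prefix that ends with the last compound argument.

\medskip\noindent\emph{The term $\nf t$ determines $t$ within the
table.} The head is $S$ in lines (ii) and (iv), and a variable in the
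others. A second argument that is compound occurs in (ii) but not in
(iv). In (i), (v) and (vi), the last argument of the core is an atom
applied to one term, and the core has two, four and five arguments
respectively. In (iii) and (vii) it is an atom applied to two terms, the
second being an atom in (iii) and compound in (vii). So $\nf t$
determines its line, and $t$ can then be read from it.

\medskip\noindent\emph{No normal form in the table is a member.}
Otherwise its core has an instance, by some $\sigma$, that is a subterm
of $\Xi$. I use Lemma \ref{syntax}. In (i), (ii), (v) and (vi), the core
is an instance of $x\,z\,(y\,z)$. In (iv), it has an argument that
properly contains $Z$. In (vii), it has four arguments, three of them
compound. All this is impossible.

Consider (iii). If $Z'$ is a variable, the core is again an instance of
$x\,z\,(y\,z)$, so $Z'$ is compound. The argument $\sigma(c)$ is a
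subterm $S\,\sigma(Z')\,\sigma(b_3)$ of $Z$ other than $S\,I\,I$. Hence
$b_3$ is a variable. As $Z'$ is strict, $u=\nf{(Z'\,b_3)}$ contains
$b_3$.

Moreover $u$ has at least two arguments. This is clear if $Z'$ has a
variable head. Otherwise $Z'=S\,g_1\,g_2$ with $g_1$ strict and
different from $I$, so that $\nf{(g_1\,b_3)}$ already has an argument.
Thus $\sigma(u\,c)$ has at least three arguments, the last being
compound. This forces $\sigma(u)=S\,S\,S$ and $\sigma(c)=Z$. But then
$\sigma(b_3)=K\,S$, which is not a subterm of $S\,S\,S$. Point 1 is
proved.

\medskip\noindent\emph{Point 2.} Values contain $B$, whereas the normal
members and the terms of lines (ii) and (iv) do not. The other lines
have a variable head. In a value with a variable head, the last compound
argument is $n_s=S\,B\,u$, where $u$ is compound with head $S$. It
differs from the last argument of each core described above. None of
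this depends on the names of variables. Finally, a normal form with head
$K$ can only come from a generalization of $K$ or of $K\,S$.

\medskip\noindent\emph{Point 3.} The normal form of an ordinary member
is $\nf g\,\vec a$, where $g\ne\Xi$ generalizes a subterm of $\Xi$, and
$\vec a$ is empty unless $g$ generalizes $\Xi$. The variables of $\nf g$
lie among the first $\rho$ occurrences. We stay among the ordinary
members when we rename the variables of $g$ injectively and change those
of $\vec a$ arbitrarily.
\end{proof}

\subsection{The choice of $\vec U$}\label{choice}

\begin{proposition}\label{cross}
For a suitable list $\vec U$, the set $N$ is a cross-section of $\CL$.
For a suitable list $\vec U$, the set $N_X$ is a linear cross-section of
$\CL_X$.
\end{proposition}
\begin{proof}
Only (C1) remains, and the proof is the same for both sets. Let $J$
consist of the normal forms of the ordinary members and of the values of
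the incomplete $\rho$-admissible words. By the explicit descriptions
above, $J$ is decidable, uniformly in $p$. The complete words have to
represent the other normal forms.

\medskip\noindent\emph{Cells.} Select in each skeleton a set of at most
$\rho$ occurrences of variables, as follows. For the skeleton of a
value, select the occurrences of those $y_1,\dots,y_b$ that
$\rho$-admissibility requires to be distinct, if any. For any other
skeleton, select the first $\rho$ occurrences, or all of them if there
are fewer.

A \emph{cell} is the set of normal forms that have a given skeleton and
a given pattern of equalities and inequalities between the selected
occurrences. The cells partition the normal forms. By Lemmas
\ref{values} and \ref{ordinary}, each cell is contained in $J$ or
disjoint from it. A cell can be written as
\[
\{\,W[v_1:=y_1,\dots,v_k:=y_k]\ \mid\ y_1,\dots,y_b\text{ distinct}\,\},
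\]
where $W$ has the variables $v_1,\dots,v_k$, the selected occurrences
are those of $v_1,\dots,v_b$, and the other $v_i$ occur once. Each
element of the cell determines $\vec y$. The \emph{type} of the cell is
$(k,\max(b,1))$.

A shape containing $k$ times $S$ has type $(k,b)$ if it begins with
$K^bS^b$ for some $2\le b\le\rho$. Otherwise it has type $(k,1)$. The
possible types, for cells as for shapes, are the $(k,1)$ with $k\ge0$
and the $(k,b)$ with $2\le b\le\min(k,\rho)$.

Each type has infinitely many shapes, since we may append $K$'s. It also
has infinitely many cells disjoint from $J$. Indeed, the normal forms
$K\,(K\dots(K\,([x](x\,z_1\dots z_n))))$ with at least two $K$'s are
outside $J$, and a suitable list $z_1,\dots,z_n$ gives any type. So
there is a bijection that preserves types, computable uniformly in $p$,
from the shapes onto the cells disjoint from $J$. Let $W_s$ describe the
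cell assigned to $s$, and put $O_s=[v_1]\dots[v_k]W_s$.

\medskip\noindent\emph{Self-reference.} This is the usual diagonal
argument. The integer coded by $n_s$ determines both $p$ and $s$. By
Proposition \ref{known}(5), there are closed terms $F_K,F_S,F_I$ such
that, for all $p$ and $s$,
\[
F_K\,n_s\equiv\Pi_{sK},\qquad F_S\,n_s\equiv\Pi_{sS},\qquad
F_I\,n_s\equiv O_s .
\]
For $c\in\{K,S,I\}$, replace each application $u\,v$ in $F_c$ by
$x\,u\,v$ and abstract $x$. This standard device gives a closed normal
form $G_c$ such that $G_c\,I\equiv F_c$. Now choose
\[
\vec U=K,\ K\,(K\,G_I),\ I,\ K\,G_S,\ G_K,\ I,
\]
and let $p$ be the G\"odel number of this list. A direct computation
gives $c\,\vec U\equiv G_c\,I\equiv F_c$ for each $c$. So (\ref{eqU})
holds.

Recall that $\Xi$ and $X$ are equivalent to $R$. By Lemmas \ref{values}
and \ref{ordinary}, the members that are ordinary or have an incomplete
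word represent each element of $J$ exactly once. A member with a
complete word $w\,I$ is equivalent to $O_s\,\vec y$, and thus to
$W_s[\vec v:=\vec y]$. As $w$ ranges over the $\rho$-admissible codes of
shape $s$, we get each element of the cell assigned to $s$ exactly once.
This proves (C1).
\end{proof}

\section{Proof of theorems \ref{main} and \ref{ext}}\label{s5}

Theorem \ref{main} follows from Proposition \ref{system} applied to the
cross-section $N$.

For theorem \ref{ext}, apply the same proposition to $N_X$. The system
is left-linear because $N_X$ is linear. Let $t,u\in\CL$ and $t\succ u$.
If $t\notin N_X$, then $t\to^*u$ by Lemmas \ref{moves} and \ref{simul}.
If $t\in N_X$, then $t$ is ordinary and thus normal, so $u=t$ by
Proposition \ref{known}(2).\qed

\section{Left-linear systems}\label{s6}

In this section I prove theorem \ref{neg}. Assume that a finite
left-linear system on $\CL$ has exactly one irreducible term in each
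normalizable class. Its irreducible terms are closed by subterms and by
generalization. By left-linearity, they are also closed by arbitrary
changes of the variables at their occurrences.

\begin{lemma}\label{count}
If $t$ is irreducible and normalizable, each variable occurs as many
times in $\nf t$ as in $t$.
\end{lemma}
\begin{proof}
By changing variables, we may assume that $t$ is linear. Each of its
variables occurs in $\nf t$, as in Lemma \ref{essential}. Write
$\nf t=\theta(u)$, where $u$ is linear and $\theta$ sends variables to
variables. Let $t'$ be the irreducible term equivalent to $u$. It
contains all the variables of $u$. The term $\theta(t')$ is irreducible
and equivalent to $t$, so it is $t$. Since $t$ is linear, no variable
occurs twice in $\nf t$.
\end{proof}

Let $\vec x=x_1,x_2,\dots$ be a finite list of fresh variables. A term
is \emph{pure} if it is built from $\vec x$ only.

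\begin{lemma}\label{pure}
Let $t$ be irreducible. In a reduction of $t\,\vec x$ by the weak rules,
every argument erased by $K$ or duplicated by $S$ is pure.
\end{lemma}
\begin{proof}
Stop just after the first step that violates the claim. Before this
step, no leaf of $t$ was erased or duplicated as part of an argument.
Keep the constants of $t$ that were the heads of the contracted redexes,
including the last one, and replace all other leaves by distinct fresh
variables. This gives a linear irreducible term $t'$. The same steps
lead from $t'\,\vec x$ to a term $u$ without constants, in which some
variable of $t'$ occurs twice or not at all. As $\nf{t'}=[\vec x]u$,
this contradicts Lemma \ref{count}.
\end{proof}

Each weak step thus consumes a constant of $t$ for good. If $\vec x$ is
long enough, which I always assume, weak head reduction of $t\,\vec x$
therefore ends with a variable in head position. Below, $\rhd$ denotes a
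sequence of weak head steps.

Let $t_n$ be the irreducible term equivalent to
\[
[x_1]\dots[x_n]\,(y\,(z\,x_1\dots x_n)\,w).
\]
By Lemma \ref{count}, its variables are $y,z,w$, and each occurs once.

\begin{lemma}\label{cut}
We have $t_n=C_n[u_n]$ for a context $C_n$ and a term $u_n=u'u''$ with
$y\in u'$, $z\in u''$ and $w\notin u_n$. For a fresh variable $h$, we
have $C_n[h]\,\vec x\rhd h\,V_1\,V_2\cdots$, where $w$ occurs in
$V_{i_n}$ for some $i_n$.
\end{lemma}
\begin{proof}
The \emph{trace} of a term is the binary tree obtained by deleting all
leaves other than $y,z,w$ and contracting the nodes left with one child.
A weak step that erases or duplicates only pure terms preserves the
trace. Now $t_n\,\vec x\rhd y\,A\,A'\cdots$ with
$A\equiv z\,x_1\dots x_n$ and $A'\equiv w$. So the trace of $t_n$ is
$(y\,z)\,w$, which gives $u_n$.

The term $C_n[h]$ is irreducible and does not contain $y$. If the head
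variable reached from $C_n[h]\,\vec x$ were not $h$, substituting $u_n$
for $h$ would give $t_n\,\vec x$ a head variable other than $y$.
Finally, $w$ is not erased, by Lemma \ref{pure}.
\end{proof}

Let $j_m$ be the least $j$ such that, for fresh variables $a_i$, head
reduction of $u_m\,a_1\dots a_j$ reaches a variable head.

\begin{lemma}\label{few}
If $C_n[u_m]$ is irreducible, then the terms $V_i$ of Lemma \ref{cut}
for $C_n$ are pure for $i\le j_m$. In particular $j_m<i_n$.
\end{lemma}
\begin{proof}
Let $i\le j_m$. Head reduction of $u_m\,a_1\dots a_{i-1}$ stops at a
term $u$ whose head is a constant with too few arguments. At the start,
$y$ and $z$ do not lie in the same argument. By Lemma \ref{pure} applied
to $u_m$, head steps preserve this and erase neither variable. So $u$
has two arguments, that is, $u=S\,P\,P'$. Therefore, in the reduction
\[
C_n[u_m]\,\vec x\ \rhd\ u_m\,V_1\,V_2\cdots\ \rhd\
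u[\vec a:=\vec V]\,V_i\cdots,
\]
the next step duplicates $V_i$. By Lemma \ref{pure}, $V_i$ is pure.
\end{proof}

\begin{lemma}\label{many}
For every $m$, we have $j_m\ge m$.
\end{lemma}
\begin{proof}
Let $j=j_m$ and let $u_m\,a_1\dots a_j\rhd b\,A_1\dots A_k$, where $b$
is a variable. Take the $V_i$ for $C_m$. By Lemma \ref{few}, the terms
$V_1,\dots,V_j$ are pure. Since the head variable of $t_m\,\vec x$ is
$y$, we must have $b=y$. Since $z$ is not erased, $k\ge1$. Thus
\[
A_1[a_1:=V_1,\dots,a_j:=V_j]\equiv z\,x_1\dots x_m ,
\]
where $A_1$ contains no $x_i$. If $j<m$, some $x_i$ with $i\le m$ is not
the head of any of $V_1,\dots,V_j$. Substitute $K\,(K\dots(K\,I))$, with
enough $K$'s, for the heads of $V_1,\dots,V_j$. These terms become
equivalent to closed ones. The left side is then equivalent to a term
without $x_i$, while the right side is a normal form containing $x_i$.
This is a contradiction.
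\end{proof}

\begin{proof}[Proof of theorem \ref{neg}]
Let $d$ exceed the depth of every left side. Infinitely many $u_n$ agree
down to depth $d$. Choose two of them, $u_n$ and $u_m$, with $m\ge i_n$.
A redex of $C_n[u_m]$ cannot lie in $u_m$. By left-linearity, a redex
anywhere else would give a redex of $t_n$. So $C_n[u_m]$ is irreducible,
and Lemmas \ref{few} and \ref{many} give $m\le j_m<i_n\le m$, which is
absurd.
\end{proof}

\begin{remark}
Theorem \ref{neg} extends Hindley's result \cite{hindley}. Suppose that
the normal forms were the irreducible terms of a finite system. The
linearization of a left side would not be normal, so linearizing all
left sides would leave the irreducible terms unchanged. This contradicts
theorem \ref{neg}. By Proposition \ref{known}(2), it follows that no
system as in theorem \ref{main} contains strong reduction. The constant
$X$ is thus needed for each of the two additional properties in theorem
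\ref{ext}.
\end{remark}

\section{Final remarks}\label{s7}

Theorems \ref{neg} and \ref{ext} show that the existence of a
left-linear system depends on the basis, although $X$ is definable. A
similar dependence on the generators is known for finite convergent
presentations of monoids \cite{kn}.

The systems given here prove existence and are not meant for
computation. Their proof uses the confluence of $\succ$ and the
$\lambda$-calculus, so it is not direct in the sense of
\cite{david,minari}. More importantly, they do not preserve types and
they are not strongly normalizing on typed terms. Rules (R5), which give
confluence on terms without a normal form, put every reducible term on a
cycle. Leftmost reduction terminates because it gives priority to the
program. In the system of theorem \ref{main}, moreover, $S\,x\,y\,z$ is
irreducible.

Two questions therefore remain, and I have not been able to settle
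either. Can a system as in theorem \ref{main} contain the weak rules?
Can a system as in theorem \ref{main} or \ref{ext} be strongly
normalizing on simply typed terms?

\end{document}
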